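\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\HS}{{\mathfrak H}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\TR}{Tr}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\vol}{vol}

\title{A direct computation of the Dirichlet form\\ of a Pisot substitution tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

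\maketitle

\begin{abstract}
We give a short proof of the theorem of Kellendonk and Savinien on the Dirichlet form defined by the spectral triple of a Pisot substitution tiling space.
The spectral state is obtained from a Riemann sum over one supertile and a geometric series, without heat kernel asymptotics.
The printed formula for the transversal generator needs two corrections, and we show by examples that both are necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

A spectral triple \cite{Co94} gives a compact space a derivative, the commutator with the Dirac operator $D$, and an integral, the spectral state $\Tt$.
Together they suggest the energy form $Q(f,g)=\Tt([D,\pi(f)]^*[D,\pi(g)])$.
Triples assembled from pairs of points have been studied for fractals \cite{GI03}, compact metric spaces \cite{CI07}, ultrametric Cantor sets \cite{PB09} and transversals of tilings \cite{JS11}.
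Kellendonk and Savinien \cite{KS12} built a triple for the whole space $\Omega_\Phi$ of a substitution tiling from two factors of this kind, one transversal and one longitudinal.
Their main theorem determines $Q$ on the dynamical eigenfunctions when the dilation factor is a Pisot number.
It is reviewed in \cite{JKS15}, and we know of no proof other than the original one.

That proof treats the two factors separately.
It expands each heat trace, with a periodic coefficient given by a Fourier series of Gamma values, and returns to the spectral state through the Mellin and Laplace transforms.
The state of a tensor product need not be the product of the states (see also \cite{SZ17}), so the factors are then recombined by means of a theory of weakly regular, strongly regular and non resonant operators.

We work on the product from the start, and none of these tools is needed.
The proof rests on two observations.
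First, the basis vectors of given levels and types correspond to the microtiles of one type in a single supertile.
A trace over them is thus a Riemann sum for an ergodic average (Lemma~\ref{lem-average}).
Second, summing over the longitudinal level turns the zeta function into a geometric series in the transversal level, modulated by a continuous periodic function (Lemma~\ref{lem-series}).
This function never has to be computed.

The triple, the core, the parameters and the non resonance condition are those of \cite{KS12}.
So are the ideas of averaging over small boxes and of expanding difference quotients in Galois conjugates.
We also use three classical arguments: Weyl's reduction to exponentials \cite{We16}, the convergence of averages in a uniquely ergodic system \cite{Ox52}, and the recurrence argument for Pisot numbers \cite{Ca57}.
No result proved in \cite{KS12} is used.
The standard facts on tilings that we quote, all of which \cite{KS12} needs as well, are stated in Sections~\ref{ssec-prelim} and~\ref{ssec-robinson}.

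\paragraph{Summary of results}
Let $\theta$ be the dilation factor.
Let $\theta_j=|\theta_2|e^{i\alpha_j}$, $2\le j\le L$, be those of its other conjugates which have the largest modulus, and let $\sigma_j:\QM(\theta)\to\CM$ be the embedding which sends $\theta$ to $\theta_j$.

\medskip
\noindent{\bf Theorem} (Theorem~\ref{thm-main} in the main text.)
{\em Let $\theta$ be an irrational Pisot number, and give the triple the parameters $\rho_{tr}=|\theta_2|$ and $\rho_{lg}=\theta^{-1}$.
Suppose that the dynamical spectrum is purely discrete and that the phases $\alpha_j-\alpha_{j'}$, $j\ne j'$, are non resonant.
Then $Q=Q_{tr}+Q_{lg}$ is defined and closable on the span of the eigenfunctions $f_\beta$.
The generators of the two parts are the sums over the horizontal edges $h$ of}
\begin{align*}
\Delta^h_{lg}f_\beta&=-c_{lg}(2\pi)^2\freq(t_h)\,\beta(a_h)^2f_\beta,\\
\Delta^h_{tr}f_\beta&=-c_{tr}(2\pi)^2\vol(t_h)\sum_{j=2}^L|\sigma_j(\beta(r_h))|^2f_\beta .
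\end{align*}

Here $t_h$ is the prototile attached to $h$, the vectors $a_h$ and $r_h$ are the translations which $h$ encodes, and $c_{lg}$, $c_{tr}$ are normalizing constants.
This is the main theorem of \cite[Section 4.7]{KS12}, under the same hypotheses, with two corrections to the coefficient of $\Delta^h_{tr}$.
The formula printed there has $\freq(t_h)$ in place of $\vol(t_h)$.
It also has the square of $\sum_j\sigma_j(\beta(r_h))$ in place of the sum of the squared moduli, which makes no difference if $L=2$.
Section~\ref{ssec-examples} shows that the printed formula fails on each count.

The proof also identifies the spectral measure.
It shows moreover that the existence, splitting and closability of $Q$ do not depend on non resonance (Remark~\ref{rem-resonance}).

\section{Preliminaries for spectral triples}

\subsection{Spectral state and Laplacians}

Consider a spectral triple with representation $\pi$ and invertible Dirac operator $D$.
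Let $s_0$ be the abscissa of convergence of $\zeta(s)=\TR(|D|^{-s})$.
As in \cite{KS12,JKS15}, the spectral state of a bounded operator $X$ and the form $Q$ are given by
\[
\Tt(X)=\lim_{s\downarrow s_0}\frac{\TR(|D|^{-s}X)}{\zeta(s)},\qquad
Q(f,g)=\Tt\bigl([D,\pi(f)]^*[D,\pi(g)]\bigr).
\]
The existence of these limits is part of what we prove.
The generator of a closed non-negative form is the self-adjoint operator $\Delta\le0$ with $Q(f,g)=-\langle f,\Delta g\rangle$.
Scalar products are antilinear in the first variable.

\subsection{Stationary Bratteli diagrams}
\label{ssec-bratteli}

We recall the construction of \cite[Section 3]{KS12}.
Take a finite oriented graph with a distinguished loop $l^*$.
A choice function extends each edge $\varepsilon$ to an infinite path $\tau(\varepsilon)$ which begins with $\varepsilon$ and eventually repeats $l^*$.
Fix a non-empty symmetric set $\hat\Hh$ of {\em horizontal edges}, that is, of pairs $h=(\varepsilon,\varepsilon')$ of distinct edges with a common source $s^2(h)$.
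For $n\ge1$ put
\[
E_n(h)=\bigl\{(\eta\,\tau(\varepsilon),\eta\,\tau(\varepsilon')) : \eta\text{ a path of length $n-1$ ending at }s^2(h)\bigr\}.
\]
These pairs, for all $n$ and $h$, form an orthonormal basis of the Hilbert space.
Write $e^\op$ for the pair $e$ with its entries exchanged.
The Dirac operator with parameter $\rho\in(0,1)$ sends $e\in E_n(h)$ to $\rho^{-n}e^\op$.
The grading $\chi$ multiplies $e$ and $e^\op$ by opposite signs.

\subsection{Tensor products}

The following lemma contains all the analysis of zeta functions that we need.
For quantities indexed by $(n,m)$, limits and the symbol $o(1)$ refer to $\min(n,m)\to\infty$.

\begin{lemma}
\label{lem-series}
Let $\theta>1$ and $d,\gamma>0$, and put $s_0=d+d/\gamma$ and $z=\theta^{-\gamma(s-s_0)}$.
For each bounded array $(X_{nm})$ the series
\[
Z(s)=\sum_{n,m\ge1}\theta^{d(n+m)}\bigl(\theta^{2\gamma n}+\theta^{2m}\bigr)^{-s/2}X_{nm}
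\]
converges absolutely for $s>s_0$.
There is a function $I:\RM\to\CM$, positive at $0$ and zero outside $2\pi(\ZM+\gamma\ZM)$, with the following property.
If $X_{nm}=P(n)+o(1)$ for a finite sum $P(n)=\sum_\varphi b_\varphi e^{in\varphi}$, then
\[
\lim_{s\downarrow s_0}(1-z)Z(s)=\sum_\varphi b_\varphi I(\varphi).
\]
\end{lemma}

\begin{proof}
The coefficient of $X_{nm}$ equals $z^ng_s(m-\gamma n)$, where for $s\ge s_0$
\[
g_s(x):=\theta^{dx}(1+\theta^{2x})^{-s/2}\le g_{s_0}(x)\le\min(\theta^{dx},\theta^{-dx/\gamma}).
\]
Hence $G_s(x)=\sum_{m\in\ZM}g_s(m-x)$ is positive, $1$-periodic in $x$, continuous in $(s,x)$, and at most $G(x):=G_{s_0}(x)$.
This gives the convergence.

Set $X_{nm}=0$ for $m\le0$.
The coefficients with $n\ge1$, $m\in\ZM$ add up to at most $(1-z)^{-1}\max G$.
Those with $\min(n,m)\le N$ add up to at most
\[
N\max G+\sum_{n\ge1}\sum_{m\le N}\theta^{d(m-\gamma n)},
\]
which is finite and independent of $s$.
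Replacing every $X_{nm}$ by $P(n)$ therefore changes $(1-z)Z(s)$ by an amount which tends to $0$ as $s\downarrow s_0$.
The new expression is $(1-z)\sum_nz^nG_s(\gamma n)P(n)$, and $G_s\to G$ uniformly.
So it remains to study
\[
I(\varphi):=\lim_{z\uparrow1}\,(1-z)\sum_{n\ge1}z^nG(\gamma n)e^{in\varphi}.
\]
With $e^{2\pi ikx}$ in place of $G(x)$ the series is geometric.
The limit is then $1$ if $\varphi+2\pi k\gamma\in2\pi\ZM$, and $0$ otherwise.
Now $G$ is a uniform limit of trigonometric polynomials, and $(1-z)\sum_nz^n\le1$.
Thus $I(\varphi)$ exists, and vanishes outside $2\pi(\ZM+\gamma\ZM)$.
Finally $I(0)\ge\min G>0$.
\end{proof}

\section{Substitution tiling spaces}

\subsection{Preliminaries}
\label{ssec-prelim}

We keep the standing assumptions of \cite{KS12}.
The substitution $\Phi$ acts on tilings of $\RM^d$ with dilation factor $\theta$, so that $\Phi(T+x)=\Phi(T)+\theta x$.
It is primitive and aperiodic, has finite local complexity and a fixed point, and forces its border.
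Each prototile $t_v$ is placed with its puncture at the origin.
The {\em supertile} $\Phi^n(t_v)$ covers $\theta^nt_v$.
Subdividing a tile $m$ times, without dilating, cuts it into {\em $m$-microtiles}.

Let $A_{uv}$ count the tiles of type $u$ in $\Phi(t_v)$.
Tile boundaries have Lebesgue measure zero \cite{Pr99}, so the volumes form a left Perron--Frobenius eigenvector of $A$.
The frequencies form a right one.
With the normalization $\sum_v\freq(t_v)=\sum_v\freq(t_v)\vol(t_v)=1$, the Perron--Frobenius theorem reads
\begin{equation}
\label{eq-PF}
\theta^{-dn}(A^n)_{uv}\longrightarrow\freq(t_u)\vol(t_v).
\end{equation}

A linear form $\beta$ on $\RM^d$ is an {\em eigenvalue} if some non-zero $L^2$-function on $\Omega_\Phi$ satisfies $f_\beta(T+x)=e^{2\pi i\beta(x)}f_\beta(T)$.
A {\em return vector} is a translation between two tiles of the same type in a tiling.

\begin{theo}[see {\cite[Section 3]{Sol07}}]
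\label{thm-sol}
The translation action on $\Omega_\Phi$ is minimal and has a unique invariant probability measure $\mu$.
Each eigenvalue $\beta$ has a continuous eigenfunction, and $e^{2\pi i\theta^n\beta(r)}\to1$ for every return vector $r$.
\end{theo}

We take the $f_\beta$ continuous and equal to $1$ at one chosen tiling.
They are then orthonormal in $L^2(\Omega_\Phi,\mu)$.
The spectrum is {\em purely discrete} if they form a basis.

\subsection{Substitution graph and the Robinson map}
\label{ssec-robinson}

The substitution graph $\Gg$ has one edge from $u$ to $v$ for each tile of type $u$ in $\Phi(t_v)$.
A path $\eta$ of length $n$ from $u$ to $v$ thus designates a tile $t_u+y_\eta$ of $\Phi^n(t_v)$.
Read in the reversed graph $\tilde\Gg$, the same path designates the microtile $\theta^{-n}(t_u+y_\eta)$ of $t_v$.

An infinite path $\xi$ in $\Gg$ starting at $v$ describes an increasing sequence of supertiles around $t_v$.
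Exactly one tiling $T_\xi\in\Omega_\Phi$ has these supertiles: this is the bijectivity of the Robinson map \cite{Kel95}.
An infinite path $\xi$ in $\tilde\Gg$ starting at $v$ describes a decreasing sequence of microtiles, which shrink to a point $x_\xi\in t_v$.
For a prefix $\eta$ of length $n$, in $\Gg$ and in $\tilde\Gg$ respectively, the definitions give
\begin{equation}
\label{eq-coding}
T_{\eta\xi}=\Phi^n(T_\xi)-y_\eta,\qquad x_{\eta\xi}=\theta^{-n}(x_\xi+y_\eta).
\end{equation}

\subsection{The spectral triple for $\Omega_\Phi$}

Apply Section~\ref{ssec-bratteli} to $\Gg$ (subscript $tr$) and to $\tilde\Gg$ (subscript $lg$), with
\[
\rho_{tr}=\theta^{-\gamma},\qquad\rho_{lg}=\theta^{-1}.
\]
The exponent $\gamma>0$ will be fixed in Section~\ref{ssec-pisot}.
We abbreviate $t_{s^2(h)}$ to $t_h$ and put, as in \cite{KS12},
\[
c_{tr}=\Bigl(\sum_{h\in\hat\Hh_{tr}}\vol(t_h)\Bigr)^{-1},\qquad
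c_{lg}=\Bigl(\sum_{h\in\hat\Hh_{lg}}\freq(t_h)\Bigr)^{-1}.
\]

Let $B_{nm}(h,h')$ consist of the vectors $e\otimes e'$ such that $e\in E_{tr,n}(h)$ and $e'\in E_{lg,m}(h')$ start at the same vertex.
Let $B_{nm}$ be the union of these sets over $h$ and $h'$.
The union of all $B_{nm}$ is an orthonormal basis of the Hilbert space $\HS$.
If $\xi$ and $\xi'$ are the first entries of $e$ and $e'$, the vector $\psi=e\otimes e'$ determines the tiling $\omega(\psi)=T_\xi-x_{\xi'}$.
The triple of \cite[Section 4.5]{KS12} for $C(\Omega_\Phi)$ is given by
\[
\pi(f)\psi=f(\omega(\psi))\psi,\qquad
D=D_1+D_2,\qquad D_1=D_{tr}\otimes\id,\quad D_2=\chi\otimes D_{lg}.
\]
Since $D_1$ and $D_2$ anticommute, $D^2$ multiplies the vectors of $B_{nm}$ by $\theta^{2\gamma n}+\theta^{2m}$.
The forms $Q_{tr}$ and $Q_{lg}$ are defined like $Q$, with the same state $\Tt$, using the commutators with $D_1$ and $D_2$ respectively.

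For $h=(\varepsilon,\varepsilon')\in\hat\Hh_{tr}$ the paths $\tau(\varepsilon)$ and $\tau(\varepsilon')$ share their source and their tail.
By \eqref{eq-coding} we can therefore write $T_{\tau(\varepsilon')}=T_{\tau(\varepsilon)}+\theta r_h$, where $\theta r_h$ is a non-zero return vector.
For $h'=(\varepsilon,\varepsilon')\in\hat\Hh_{lg}$ we write $x_{\tau(\varepsilon)}-x_{\tau(\varepsilon')}=\theta^{-1}a_{h'}$.
Then \eqref{eq-coding} gives, for $e\otimes e'\in B_{nm}(h,h')$,
\begin{equation}
\label{eq-shift}
\omega(e^\op\otimes e')=\omega(e\otimes e')+\theta^nr_h,\qquad
\omega(e\otimes e'^{\,\op})=\omega(e\otimes e')+\theta^{-m}a_{h'}.
\end{equation}
The factors $\theta^{\pm1}$ normalize $r_h$ and $a_{h'}$ so that these are exactly the scaling relations used in \cite[Sections 4.3 and 4.4]{KS12}.

\subsection{Spectral state}

\begin{lemma}
\label{lem-average}
For $F\in C(\Omega_\Phi)$, $h\in\hat\Hh_{tr}$ and $h'\in\hat\Hh_{lg}$,
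\[
\theta^{-d(n+m-2)}\sum_{\psi\in B_{nm}(h,h')}F(\omega(\psi))\longrightarrow\vol(t_h)\freq(t_{h'})\int F\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $h=(\varepsilon,\varepsilon')$ and $u=s^2(h')$.
The tiling $T_n=\Phi^{n-1}(T_{\tau(\varepsilon)})$ has a supertile with support $S_n=\theta^{n-1}t_h$.
To choose $e$ is to choose a tile of this supertile, and to choose $e'$ is to choose an $(m-1)$-microtile of type $u$ in that tile.
By \eqref{eq-coding} our sum is thus $\sum_xF(T_n-x)$, with one point $x$ in each $(m-1)$-microtile of type $u$ in $S_n$.

This is a Riemann sum.
Fix $l$ and cut $S_n$ into $l$-microtiles.
If $C$ is one of them, of type $v$, it accounts for $(A^{m-1-l})_{uv}$ of the points $x$.
By \eqref{eq-PF} this number is asymptotic to $\theta^{d(m-1)}\freq(t_u)\vol(C)$ as $m\to\infty$.
The oscillation of $x\mapsto F(T_n-x)$ on $C$ tends to $0$ as $l\to\infty$, uniformly in $C$ and $n$, because $F$ is uniformly continuous.
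Hence, as $m\to\infty$ and uniformly in $n$,
\[
\frac{\theta^{-d(m-1)}}{\vol(S_n)}\sum_xF(T_n-x)-\freq(t_u)\,\nu_n(F)\longrightarrow0,
\qquad
\nu_n(F):=\frac1{\vol(S_n)}\int_{S_n}F(T_n-x)\,dx .
\]
The $S_n$ are growing dilates of one set, so $\vol(S_n\triangle(S_n+y))/\vol(S_n)\to0$ for each $y\in\RM^d$.
Every weak limit of the probability measures $\nu_n$ is therefore invariant, and so $\nu_n\to\mu$.
Since $\vol(S_n)=\theta^{d(n-1)}\vol(t_h)$, the lemma follows.
\end{proof}

For a bounded operator $X$ on $\HS$ we put
\[
X_{nm}=c_{tr}c_{lg}\,\theta^{-d(n+m-2)}\sum_{\psi\in B_{nm}}\langle\psi,X\psi\rangle .
\]
This array is bounded, as the cardinality of $B_{nm}(h,h')$ is an entry of $A^{n+m-2}$.
Let $\kappa=I/I(0)$, with $I$ as in Lemma~\ref{lem-series}.
Then $\kappa(0)=1$, and $\kappa$ vanishes outside $2\pi(\ZM+\gamma\ZM)$.

\begin{coro}
\label{cor-state}
If $X_{nm}=\sum_\varphi b_\varphi e^{in\varphi}+o(1)$, with a finite sum, then $\Tt(X)$ exists and equals $\sum_\varphi b_\varphi\kappa(\varphi)$.
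In particular $\Tt(\pi(F))=\int F\,d\mu$, so the spectral measure is $\mu$.
\end{coro}

\begin{proof}
Up to a constant factor, $\TR(|D|^{-s}X)$ is the series $Z(s)$ of Lemma~\ref{lem-series}.
Lemma~\ref{lem-average} gives $\pi(F)_{nm}\to\int F\,d\mu$, and in particular $\id_{nm}\to1$.
Thus $(1-z)\zeta(s)$ has a positive limit, and $d+d/\gamma$ is the abscissa of convergence of $\zeta$.
Now divide the limit for $X$ by the limit for $\id$.
\end{proof}

\subsection{Pisot substitutions}
\label{ssec-pisot}

From now on $\theta=\theta_1$ is a Pisot number of degree $J>1$.
Its other conjugates are ordered so that $1>|\theta_2|\ge\dots\ge|\theta_J|$, and those of modulus $|\theta_2|$ are $\theta_j=|\theta_2|e^{i\alpha_j}$, $2\le j\le L$.
The embedding $\sigma_j$ of $\QM(\theta)$ sends $\theta$ to $\theta_j$.
We take $\gamma=-\log|\theta_2|/\log\theta$, that is, $\rho_{tr}=|\theta_2|$.

The next lemma is classical; compare \cite[Chapter VIII]{Ca57} and \cite[Section 4]{Sol07}.

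\begin{lemma}
\label{lem-pisot}
Let $\beta$ be an eigenvalue and $h\in\hat\Hh_{tr}$.
Then $x=\beta(r_h)$ lies in $\QM(\theta)$, and $\theta^nx+\sum_{j=2}^J\sigma_j(x)\theta_j^n$ is an integer for all large $n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-sol} there are integers $k_n$ with $k_n-\theta^nx\to0$.
Let $p_0,\dots,p_J$ be the coefficients of the minimal polynomial of $\theta$.
The integers $\sum_lp_lk_{n+l}$ tend to $0$, so they vanish from some $n_0$ on.
The rational solutions of this recurrence form a space of dimension $J$.
The map $y\mapsto(\sum_{j=1}^J\sigma_j(y)\theta_j^n)_{n\ge n_0}$ from $\QM(\theta)$ to that space is injective (Vandermonde), hence onto.
So $k_n=\sum_j\sigma_j(y)\theta_j^n$ for some $y$ and all $n\ge n_0$.
Dividing by $\theta^n$ and letting $n\to\infty$ gives $y=x$.
\end{proof}

Expanding the exponential to first order, we obtain
\begin{align}
U^h_n(\beta)&:=|\theta_2|^{-n}\bigl(1-e^{2\pi i\theta^n\beta(r_h)}\bigr)
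=2\pi i\sum_{j=2}^L\sigma_j(\beta(r_h))\,e^{in\alpha_j}+o(1),\label{eq-U}\\
V^{h'}_m(\beta)&:=\theta^{m}\bigl(1-e^{2\pi i\theta^{-m}\beta(a_{h'})}\bigr)
=-2\pi i\,\beta(a_{h'})+o(1).\label{eq-V}
\end{align}
In particular both sequences are bounded.

\subsection{Dirichlet forms}

\paragraph{Main result}
We can now evaluate the forms.

\begin{theo}
\label{thm-main}
Let the dilation factor $\theta$ be a Pisot number of degree $J>1$, and let $\rho_{tr}=|\theta_2|$ and $\rho_{lg}=\theta^{-1}$.
Suppose that the dynamical spectrum is purely discrete, and that
\begin{equation}
\label{eq-nonres}
\alpha_j-\alpha_{j'}\notin2\pi\ZM+2\pi\frac{\log|\theta_2|}{\log\theta}\ZM
\qquad\text{for distinct }j,j'\in\{2,\dots,L\}.
\end{equation}
Then finite linear combinations of eigenfunctions have bounded commutators with $D$.
On the space of these combinations the forms $Q$, $Q_{tr}$ and $Q_{lg}$ exist and satisfy $Q=Q_{tr}+Q_{lg}$.
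They are closable in $L^2(\Omega_\Phi,\mu)$, with that space as a core.
The generator of $Q_{tr/lg}$ is $\Delta_{tr/lg}=\sum_{h\in\hat\Hh_{tr/lg}}\Delta^h_{tr/lg}$, where
\begin{align}
\Delta^h_{lg}f_\beta&=-c_{lg}(2\pi)^2\freq(t_h)\,\beta(a_h)^2f_\beta,\label{eq-lg}\\
\Delta^h_{tr}f_\beta&=-c_{tr}(2\pi)^2\vol(t_h)\sum_{j=2}^L|\sigma_j(\beta(r_h))|^2f_\beta.\label{eq-tr}
\end{align}
\end{theo}

\begin{proof}
For $\psi=e\otimes e'\in B_{nm}(h,h')$, equation \eqref{eq-shift} and the eigenvalue equation give
\begin{align*}
[D_1,\pi(f_\beta)]\psi&=U^h_n(\beta)\,f_\beta(\omega(\psi))\;e^\op\otimes e',\\
[D_2,\pi(f_\beta)]\psi&=\pm V^{h'}_m(\beta)\,f_\beta(\omega(\psi))\;e\otimes e'^{\,\op},
\end{align*}
where the sign depends only on $e$.
Each commutator permutes the basis with bounded weights, so it is bounded.
Put
\[
X=[D_1,\pi(f_\beta)]^*[D_1,\pi(f_{\beta'})],\qquad Y=[D_2,\pi(f_\beta)]^*[D_2,\pi(f_{\beta'})].
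\]
The vectors $e^\op\otimes e'$ and $e\otimes e'^{\,\op}$ are orthogonal, so $[D,\pi(f_\beta)]^*[D,\pi(f_{\beta'})]$ has the same diagonal as $X+Y$.
Since $|D|$ is diagonal, $Q=Q_{tr}+Q_{lg}$ as soon as $\Tt(X)$ and $\Tt(Y)$ exist.

Apply Lemma~\ref{lem-average} to $F=\overline{f_\beta}f_{\beta'}$, whose integral is $\delta_{\beta\beta'}$, and sum over $h$ and $h'$.
This gives
\begin{align*}
X_{nm}&=\delta_{\beta\beta'}\,c_{tr}\sum_{h\in\hat\Hh_{tr}}\vol(t_h)\,|U^h_n(\beta)|^2+o(1),\\
Y_{nm}&=\delta_{\beta\beta'}\,c_{lg}\sum_{h\in\hat\Hh_{lg}}\freq(t_h)\,|V^h_m(\beta)|^2+o(1).
\end{align*}
By \eqref{eq-U}, \eqref{eq-V} and Corollary~\ref{cor-state} both states exist, and
\begin{align}
Q_{tr}(f_\beta,f_{\beta'})&=\delta_{\beta\beta'}\,c_{tr}(2\pi)^2\sum_{h}\vol(t_h)
\sum_{j,j'=2}^L\kappa(\alpha_j-\alpha_{j'})\,\sigma_j(\beta(r_h))\,\overline{\sigma_{j'}(\beta(r_h))},\label{eq-general}\\
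Q_{lg}(f_\beta,f_{\beta'})&=\delta_{\beta\beta'}\,c_{lg}(2\pi)^2\sum_{h}\freq(t_h)\,\beta(a_h)^2.\notag
\end{align}

Each of the three forms is thus diagonal in the orthonormal basis $(f_\beta)$.
Its entries $q(\beta)$ are non-negative, because $\Tt$ is positive.
Such a form has the closed extension $f\mapsto\sum_\beta q(\beta)|\langle f_\beta,f\rangle|^2$, defined wherever the sum is finite.
Truncating the expansion of $f$ shows that the finite combinations are a core, and the generator sends $f_\beta$ to $-q(\beta)f_\beta$.
Finally, \eqref{eq-nonres} gives $\kappa(\alpha_j-\alpha_{j'})=\delta_{jj'}$, so the generators are those in \eqref{eq-lg} and \eqref{eq-tr}.
\end{proof}

\begin{rem}
\label{rem-resonance}
Condition \eqref{eq-nonres} enters only in the last sentence of the proof.
Without it the theorem still holds, with $\Delta_{tr}$ read off from \eqref{eq-general}.
\end{rem}

\subsection{Geometric interpretation of the Laplacians}

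As in \cite[Section 4.8]{KS12}, the generators can be viewed as differential operators on the maximal equicontinuous factor.
This is the compact dual $\hat\Lambda$ of the discrete group $\Lambda$ of eigenvalues.
The factor map $T\mapsto(\beta\mapsto f_\beta(T))$ pulls the characters of $\hat\Lambda$ back to the $f_\beta$.
It therefore carries $\mu$ to Haar measure and identifies the two $L^2$-spaces.

An additive map $\ell:\Lambda\to\RM$ defines a one-parameter subgroup $y\mapsto e^{2\pi iy\ell}$ of $\hat\Lambda$.
The derivative $\partial_\ell$ along this subgroup multiplies $f_\beta$ by $2\pi i\ell(\beta)$.
By \eqref{eq-lg} and \eqref{eq-tr}, each generator is a finite positive combination of commuting operators $\partial_\ell^2$, where $\ell(\beta)$ is either $\beta(a_h)$ or the real or imaginary part of $\sigma_j(\beta(r_h))$.
The operator $e^{t\partial_\ell^2}$ averages the translates of a function along the subgroup against a Gaussian probability measure.
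The semigroups are thus Markovian, and the closures of $Q$, $Q_{tr}$ and $Q_{lg}$ are Dirichlet forms.

The reduced star map of \cite[Section 4.6]{KS12} is characterized by
\[
\langle\tilde r_h^{\,\star},\beta\rangle=\sum_{j=2}^L\sigma_j(\beta(r_h)).
\]
If $L=2$, then $\Delta^h_{tr}$ is $c_{tr}\vol(t_h)$ times the second derivative along $\tilde r_h^{\,\star}$.
A pair of complex conjugates contributes instead a Laplacian in a plane.

\subsection{Two examples}
\label{ssec-examples}

The transversal formula in the main theorem of \cite{KS12} reads
\begin{equation}
\label{eq-printed}
\Delta^h_{tr}f_\beta=-c_{tr}(2\pi)^2\freq(t_h)\,\langle\tilde r_h^{\,\star},\beta\rangle^2f_\beta .
\end{equation}
We check that both differences from \eqref{eq-tr} survive the summation over $h$.
(The sum of squared moduli does appear in the computation preceding that theorem. It is lost when the star map is substituted.)

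The two substitutions below are conjugate to the squares of the Fibonacci and Tribonacci substitutions, and have the same tiling spaces as these.
Their spectrum is purely discrete, as it is for every Pisot $\beta$-substitution \cite{Ba18}.
They force the border, because all images begin with $a$ and end with $b$.
For $l^*$ we take the second $a$ in the image of $a$.
Since $d=1$, we have $\beta(r_h)\ne0$ whenever $\beta\ne0$.

\paragraph{Volumes and frequencies}
Take $a\mapsto aab$, $b\mapsto ab$.
Here $J=L=2$, so \eqref{eq-nonres} is empty.
The matrix $A$ is symmetric, so the frequencies are proportional to the volumes.
By our normalization the ratio is $\freq(t_a)^2+\freq(t_b)^2=5-2\sqrt5$.
Thus \eqref{eq-printed} gives $5-2\sqrt5$ times the true generator, which is not zero.
This factor is not a power of $\theta$, so it cannot be absorbed by renumbering the levels.

\paragraph{Complex conjugates}
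Take $a\mapsto acab$, $b\mapsto aab$, $c\mapsto ab$.
Now $\theta$ is a cubic unit with $\theta_3=\overline{\theta_2}$, so $L=3$ and $\gamma=1/2$.
An equality $\theta_2^N=\theta_3^N$ with $N\ge1$ is impossible, since an automorphism sending $\theta_2$ to $\theta$ would give $\theta^N<1$.
Hence $\alpha_2/\pi$ is irrational, and \eqref{eq-nonres} holds.

Five edges start at the vertex $a$.
Consider two choices of $\hat\Hh_{tr}$: the maximal one, and the maximal one with one horizontal edge $h$ at $a$ and its opposite removed.
Both satisfy the connectedness requirement of \cite{KS12}.
Suppose that \eqref{eq-printed}, or its variant with $\vol$ in place of $\freq$, gave the correct $\Delta_{tr}$ for both choices.
Divide each of the two identities by its constant $c_{tr}$ and subtract.
We get
\[
(\operatorname{Re}w)^2=C|w|^2\qquad\text{for }w=\sigma_2(\beta(r_h)),
\]
with $C$ independent of the eigenvalue $\beta$.
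Fix $\beta\ne0$ and apply this to $\theta^n\beta$, the eigenvalue of $f_\beta\circ\Phi^n$.
Then $\cos^2(n\alpha_2+\arg w)$ does not depend on $n$, which contradicts the irrationality of $\alpha_2/\pi$.

\end{document}
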